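\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Ultrasimplicial vector spaces and dimension groups]{Ordered vector spaces with Riesz interpolation are ultrasimplicial, and a sharp substitute for the unimodularity conjecture}
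\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field $\F\subseteq\R$, every directed ordered vector space with Riesz interpolation, of arbitrary dimension, is shown to be an inductive limit of spaces $(\F^k,\F^k_{\geq0})$ with injective connecting maps.
This extends a finite dimensional theorem of Tikuisis and, for these fields, solves a problem of Caillot and Wehrung.
Over $\Z$, the only obstruction to injectivity lies in the composition factors of the finite rank ideals, and each offending factor costs exactly one extra generator.
Thus every dimension group of rank $n$ is a limit of copies of $\Z^{\lfloor 3n/2\rfloor}$, and every simple one is a limit of copies of $\Z^{n+1}$.
Both bounds are optimal.
A question of Handelman is answered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
This paper is devoted to the theorem below.
An ordered abelian group is called \textbf{ultrasimplicial} if it is the inductive limit of a net of ordered groups $(\Z^k,\Z^k_{\geq0})$ with injective connecting maps.
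For ordered vector spaces over $\F$, the definition uses $(\F^k,\F^k_{\geq0})$ and linear maps instead.

\begin{thm}\label{MainResult}
\leavevmode
\begin{enumerate}
\item Over any subfield $\F$ of $\R$, every directed ordered vector space with Riesz interpolation is ultrasimplicial, whatever its dimension.
\item A dimension group is ultrasimplicial if and only if all composition factors of its finite rank ideals are ultrasimplicial.
This is the case whenever each element of the group is divisible by infinitely many integers.
\item Let $G$ be a dimension group of finite rank $n$, and let $b$ be the number of its composition factors that are not ultrasimplicial.
The least $k$ for which $G$ is the inductive limit of a sequence
\[ (\Z^k,\Z^k_{\geq0})\longrightarrow(\Z^k,\Z^k_{\geq0})\longrightarrow\cdots \]
is $n+b$.
This number is at most $\lfloor 3n/2\rfloor$, and at most $n+1$ if $G$ is simple.
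Both bounds are attained for every $n\geq2$.
\end{enumerate}
\end{thm}

Here a dimension group is a directed, unperforated ordered abelian group with Riesz interpolation, of any cardinality.
Ideals are order ideals, and composition factors are the successive quotients in a maximal chain of ideals.
The nets in (i) and (ii) can be taken to be sequences whenever the positive cone is countably generated.
In finite rank $n$, they can be taken to be sequences in which every stage has rank $n$ (Lemma \ref{Limits}).

The finite dimensional case of (i) is the main theorem of Tikuisis \cite{Tikuisis}.
His proof rests on the classification in \cite{MaloneyTikuisis}, which is confined to finite rank and is not used here.
In arbitrary dimension, an inductive limit decomposition without injectivity is known \cite[Theorem 1]{Handelman:Real}.
Caillot and Wehrung \cite[Section 1]{CaillotWehrung} ask whether injectivity can always be achieved over a totally ordered division ring, and they record the problem as open even over $\Q$.
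Part (i) solves it over all subfields of $\R$; non-archimedean scalars are not treated.

Over $\Z$, Elliott \cite{Elliott} proved that totally ordered groups are ultrasimplicial and found a simple dimension group of rank two that is not.
The unimodularity conjecture of Effros and Shen \cite{EffrosShen} predicted that $k=n$ works in (iii) when $G$ is finitely generated.
Riedel confirmed this for simple groups with a unique state \cite{Riedel:unique} and refuted it in general \cite{Riedel:counter}.
Further classes known to be ultrasimplicial are the lattice-ordered groups (Marra \cite{Marra}), the divisible groups of finite rank \cite{Tikuisis}, and certain simple groups of finite rank with a unique state (Maloney \cite{Maloney}).
The last two classes satisfy the divisibility condition in (ii), and (ii) reduces Marra's theorem to Elliott's.

The closest predecessor of (iii) is due to Handelman \cite[Theorems 4.1 and 5.1]{Handelman:Realizing}.
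He showed that a simple dimension group with a unique state is \emph{co-rank one ultrasimplicial}: it has a decomposition in which all composites of connecting maps have kernel of rank at most one.
In rank $n$, this gives stages $\Z^{n+1}$.
He raised the question of whether every simple dimension group has this property, expecting a negative answer.
Corollary \ref{SimpleCor} shows that the answer is positive.
We do not determine exactly which simple groups of finite rank are ultrasimplicial; Theorem \ref{MainResult} reduces the general question to that one.

\section{Preliminaries}
Groups and vector spaces will be handled together, so $\K$ denotes either $\Z$ or a subfield of $\R$.
Spans, independence, linearity and rank are understood over $\K$ unless stated otherwise.
Our reference for the general theory is Goodearl's book \cite{Goodearl}.

\begin{defn}
A \textbf{dimension module} is a $\K$-module $G$ with a translation invariant partial order, whose positive cone $G^+$ satisfies:
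\begin{enumerate}
\item[(\textbf{DM1})] $\K_{\geq0}G^+\subseteq G^+$ and $G=G^+-G^+$;
\item[(\textbf{DM2})] if $\lambda\in\K_{>0}$ and $\lambda g\geq0$, then $g\geq0$; and
\item[(\textbf{DM3})] if $a_i\leq c_j$ for $i,j=1,2$, then some $g\in G$ satisfies $a_i\leq g\leq c_j$ for $i,j=1,2$.
\end{enumerate}
An \textbf{ideal} is a directed, order-convex subgroup; it is automatically a submodule.
A nonzero dimension module is \textbf{simple} if it has no nonzero proper ideal.
The modules $(\K^k,\K^k_{\geq0})$ are called \textbf{simplicial}.
\end{defn}

The following facts from \cite[Chapters 1--3]{Goodearl} will be used freely.
Riesz decomposition holds: if $0\leq g\leq\sum g_j$ with $g_j\geq0$, then $g=\sum h_j$ with $0\leq h_j\leq g_j$.
The ideals form a distributive lattice under sum and intersection.
If $I$ is an ideal, then $I$ and $G/I$ are dimension modules, where $(G/I)^+$ is the image of $G^+$; images in a quotient are marked with a bar.
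If $D\subseteq G^+$ contains the interval $[0,z]$ for each $z\in D$, then $\spn D$ is an ideal.
In particular, the ideal generated by $u\in G^+$ is
\[ \ideal u=\spn\,[0,u]=\{g:-Nu\leq g\leq Nu\text{ for some integer }N\geq1\}, \]
and its image in a quotient is $\ideal{\bar u}$.
Since dimension modules are torsion-free, a proper inclusion of finite rank ideals raises the rank.
Hence a module of finite rank has a finite maximal chain of ideals, and the successive quotients are simple.

\begin{notation}
Finite tuples in $G$, possibly empty, are written as columns and compared entrywise.
For $x\in G^m$, put
\[ \Rel(x):=\{c\in\K^{1\times m}:cx=0\},\qquad \df(x):=\rank\Rel(x). \]
Thus $\df(x)=m-\rank\spn(x)$.
For a matrix $E$, the matrix of absolute values of its entries is $|E|$.
\end{notation}

\begin{defn}
A \textbf{factorization} of $x\in(G^+)^m$ is an equation $x=Aw$, where $w\in(G^+)^k$ and $A$ is an $m\times k$ matrix over $\K_{\geq0}$.
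It is \textbf{exact} if $cA=0$ for all $c\in\Rel(x)$.
The \textbf{defect} of $G$ is
\[ \delta(G):=\sup_x\ \inf\{\df(w):x=Aw\text{ is an exact factorization}\}, \]
where $x$ ranges over all tuples in $G^+$.
\end{defn}

A factorization determines a positive map $\phi:\K^k\to G$ sending the $j$th basis vector to $w_j$.
Exactness means that there is a linear map $s:\spn(x)\to\K^k$ sending $x_i$ to the $i$th row of $A$.
In that case,
\begin{equation}\label{Section}
\phi\circ s=\mathrm{id}_{\spn(x)}\qquad\text{and}\qquad s(x_i)\geq0\ \text{ for all }i.
\end{equation}
A factorization in which $w$ is independent is always exact.
Exactness survives passage to a subtuple of $x$.
It also survives the deletion of any $w_j$ that is zero or whose column in $A$ is zero, and such a deletion does not increase $\df(w)$.

We need two known structure theorems.

\begin{thm}\label{EHS}
Every dimension module is the inductive limit of a net of simplicial modules.
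Consequently every tuple of positive elements has an exact factorization.
\end{thm}

\begin{proof}
The first statement is \cite[Theorem 2.2]{EHS} for $\Z$ and \cite[Theorem 1]{Handelman:Real} for fields.
Given $x$, lift its entries to positive elements at some stage.
Since $\Rel(x)$ is finitely generated, the lifts satisfy all relations of $x$ at a later stage.
Take $w$ to be the image in $G$ of the standard basis of that stage.
\end{proof}

\begin{thm}\label{SimpleStructure}
Let $G$ be a simple dimension module of finite rank $n$, regarded as a subset of $G_\R:=G\otimes_\K\R\cong\R^n$.
There are linearly independent functionals $\tau_1,\dots,\tau_d$ on the real vector space $G_\R$, with $d\geq1$, such that
\[ G^+\setminus\{0\}=G\cap C,\quad\text{where }\ C:=\{v\in G_\R:\tau_i(v)>0\text{ for all }i\}. \]
If $G$ is not a cyclic group, then $(\tau_1,\dots,\tau_d)(G)$ is dense in $\R^d$.
\end{thm}

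\begin{proof}
For any simple dimension group with a chosen order unit, the state space $\Sigma$ is a Choquet simplex, and the nonzero positive elements are those on which every state is strictly positive.
If the group is not cyclic, its image in $\operatorname{Aff}(\Sigma)$ is dense.
See \cite[Theorems 4.12, 10.17 and 14.14]{Goodearl}.
States on $G$ are $\K$-linear, as one sees by squeezing a scalar between rationals.
So $\Sigma$ is a simplex in the finite dimensional dual of $G_\R$.
Its vertices $\tau_1,\dots,\tau_d$ are affinely independent and equal $1$ at the order unit, and hence are linearly independent.
\end{proof}

The next lemma translates the defect into the language of inductive limits.
Its proof is the usual construction from \cite{EHS}.
The criterion it gives for being ultrasimplicial is known; see \cite[Proposition 1]{Handelman:Ultra} and \cite[Section 1]{CaillotWehrung}.

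\begin{lemma}\label{Limits}
Let $G$ be a dimension module.
\begin{enumerate}
\item For an integer $h\geq0$, we have $\delta(G)\leq h$ if and only if $G$ is the limit of a net of simplicial modules whose canonical maps into $G$ have kernels of rank at most $h$.
The net can be taken to be a sequence if $G^+$ is countably generated over $\K_{\geq0}$.
In particular, $G$ is ultrasimplicial if and only if $\delta(G)=0$.
\item If $G$ has finite rank $n$, then it is the limit of a sequence with all stages $(\K^k,\K^k_{\geq0})$ if and only if $k\geq n+\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $G\neq0$.

(i) Given such a net, the proof of Theorem \ref{EHS} shows that $\delta(G)\leq h$.
Conversely, suppose $\delta(G)\leq h$.
For finite $Y\subseteq G^+$, choose tuples $w^Y$ with $\df(w^Y)\leq h$ by recursion on $|Y|$, as follows: take an exact factorization, through $w^Y$, of a tuple listing $Y$ and the entries of all $w^{Y'}$ with $Y'\subsetneq Y$.
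Let $\phi_Y,s_Y$ be the maps in \eqref{Section}.
The maps $s_Y\phi_{Y'}$, for $Y'\subsetneq Y$, are positive.
By \eqref{Section}, they form an inductive system compatible with the maps $\phi_Y$.
Each $s_Y\phi_{Y'}$ kills $\ker\phi_{Y'}$, and the images of the positive cones exhaust $G^+$.
So the limit is $G$.
If $G^+$ is countably generated, it is enough to use a strictly increasing sequence of sets $Y$ whose union generates $G^+$.

(ii) In a sequence with limit $G$, the canonical maps eventually have image of rank $n$.
So the condition is necessary by (i).

For sufficiency, we first check that $G^+$ is countably generated.
When $\K=\Z$, the group is countable.
Let $\K$ be a field.
The lattice of ideals is distributive and of finite length, hence finite; fix a basis of each ideal.
Given $x\in G^+$, any sufficiently small change to the coordinates of $x$ in $\ideal x$ leaves it positive.
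So $x$ lies in a box in $\ideal x$ whose vertices are positive and have rational coordinates, and it is a $\K$-convex combination of these vertices.
There are only countably many possible vertices.

Now carry out the sequential construction in (i) with $h=\delta(G)$, starting from a set $Y$ of rank $n$.
Each $w^Y$ has length at most $n+\delta(G)$, and can be padded with zeros to have length $k$.
\end{proof}

\section{Outline of the proof}
By Lemma \ref{Limits}, the task is to compute $\delta(G)$.
Lemma \ref{Lifting} lifts factorizations from a quotient, leaving a positive remainder in the ideal.
From this we deduce in Lemma \ref{Extension} that the defect is additive in finite rank, which reduces that case to simple modules.
A simple module of finite rank is described by an open cone $C$, and any finite subset of $C$ lies in the cone spanned by a real basis contained in $C$.
With enough divisibility, the basis can be moved into $G$ (Lemma \ref{Divisible}).
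Without it, we arrange that the failure of integrality is measured by a cyclic group, which a single extra generator can absorb (Lemma \ref{OneMore}).

In infinite rank the idea is different.
If $x=Aw$ and $AE=0$, then also $x=A(w+Ey)$ for every tuple $y$.
When $y$ is independent of everything in sight, the only relations $c$ of $w$ that survive are those with $cE=0$.
The difficulty is to leave enough room for $w+Ey$ to be positive.
Definition \ref{Flexible} calls a factorization flexible if it has such room, and Lemmas \ref{Thin}--\ref{AllFlexible} show that every tuple has a flexible factorization.
Applying this modulo the union of the finite rank ideals guarantees that the available room has infinite rank.
This yields the formula for $\delta(G)$ in Theorem \ref{Formula}.

\section{The proof in detail}
The first step is a lifting lemma.

\begin{lemma}\label{Lifting}
Let $I$ be an ideal of a dimension module $G$.
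Let $x\in(G^+)^m$, let $v\in((G/I)^+)^k$, and let $A$ be an $m\times k$ matrix over $\K_{\geq0}$.
\begin{enumerate}
\item If $Av=\bar x$, then $v$ has a lift $w\in(G^+)^k$ such that $r:=x-Aw$ lies in $(I^+)^m$, and such that the ideal $\ideal{r_i}$ is the same for all $i$ with $I\subseteq\ideal{x_i}$.
\item If $Av\leq\bar x$, then $v$ has a lift $w\in(G^+)^k$ with $Aw\leq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y$ be any positive lift of $v$.
Choose $t\in I^+$ such that $-t\leq x_i-(Ay)_i\leq t$ for all $i$.
Choose an integer $N\geq1$ such that $t\leq Nx_i$ whenever $I\subseteq\ideal{x_i}$.
Apply Theorem \ref{EHS} to a tuple listing the positive elements
\[ x_i,\quad y_j,\quad t,\quad t\pm(x_i-(Ay)_i), \]
together with $Nx_i-t$ for those $i$ with $I\subseteq\ideal{x_i}$.
Let $\phi,s$ be as in \eqref{Section}, and let $\pi$ be the coordinate projection onto the support of $s(t)$.
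Then $\phi\pi$ takes values in $\ideal t\subseteq I$.
Since $-s(t)\leq s(x_i)-s((Ay)_i)\leq s(t)$, we also have
\[ (1-\pi)s(x_i)=(1-\pi)s((Ay)_i). \]
Put $w_j:=\phi((1-\pi)s(y_j))$.
This is a positive lift of $v_j$, and
\[ r_i=\phi(s(x_i))-\phi((1-\pi)s(x_i))=\phi(\pi s(x_i))\in\ideal t^+. \]
If $I\subseteq\ideal{x_i}$, then $s(t)=\pi s(t)\leq N\pi s(x_i)$.
Hence $t\leq Nr_i$, and $\ideal{r_i}=\ideal t$.

(ii) Apply (i) to the factorization $\bar x=Av+(\bar x-Av)$, whose matrix is $A$ followed by an identity block.
\end{proof}

Permanence properties of ultrasimplicial groups were studied in \cite{Handelman:Ultra}.
What we need is a quantitative statement of this kind.

\begin{lemma}\label{Extension}
For an ideal $I$ of a dimension module $G$,
\[ \delta(I)\leq\delta(G)\leq\delta(I)+\delta(G/I). \]
The second inequality is an equality if $I$ has finite rank.
\end{lemma}

\begin{proof}
In a factorization $x=Aw$, if $x_i\in I$ and $w_j\notin I$, then $A_{ij}=0$.
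So when $x$ is a tuple in $I^+$, all entries of $w$ outside $I$ can be deleted.
This gives the first inequality.

For the second, let $x$ be a tuple in $G^+$.
Take an exact factorization $\bar x=Av$ with $\df(v)\leq\delta(G/I)$, and let $w,r$ be given by Lemma \ref{Lifting} (i).
Take an exact factorization $r=Bw'$ in $I$ with $\df(w')\leq\delta(I)$.
Then $x=Aw+Bw'$ is a factorization through the concatenation $(w,w')$.
It is exact: $cx=0$ implies $cA=0$, hence $cr=0$, and hence $cB=0$.
The map $(c,c')\mapsto c$ sends $\Rel(w,w')$ into $\Rel(v)$, with kernel isomorphic to $\Rel(w')$.
Thus $\df(w,w')\leq\df(v)+\df(w')$, as required.

Finally, suppose that $I$ has finite rank, and let $x'$ and $x''$ be arbitrary tuples in $I^+$ and $G^+$ respectively.
Enlarge $x'$ so that its span has the same rank as $I$.
Take an exact factorization of $(x',x'')$ through a tuple $w$ with $\df(w)\leq\delta(G)$.
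Writing $w'$ for the entries of $w$ in $I$ and $w''$ for the others, it has the form
\[ \begin{pmatrix}x'\\x''\end{pmatrix}
=\begin{pmatrix}A'&0\\B&A''\end{pmatrix}
\begin{pmatrix}w'\\w''\end{pmatrix}. \]
The factorization $x'=A'w'$ is exact.
So is $\bar x''=A''\bar w''$.
Indeed, if $cx''\in I$, then $\lambda cx''=c'x'$ for some row $c'$ and some scalar $\lambda\neq0$, and exactness of the displayed factorization gives $\lambda cA''=0$.
Since $\spn(w')$ has the same rank as $I$,
\[ \rank\spn(w)=\rank\spn(w')+\rank\spn(\bar w''). \]
Therefore $\df(w')+\df(\bar w'')=\df(w)\leq\delta(G)$.
As $x'$ and $x''$ were arbitrary, $\delta(I)+\delta(G/I)\leq\delta(G)$.
\end{proof}

In the next three lemmas, $G$ is simple of finite rank $n$, and the notation of Theorem \ref{SimpleStructure} is in force.

\begin{lemma}\label{RealBasis}
Let $X\subseteq G^+\setminus\{0\}$ be finite.
Let $\Omega_X$ be the set of ordered real bases of $G_\R$ that are contained in $C$ and give every element of $X$ strictly positive coordinates.
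Then $\Omega_X$ is open, nonempty, and stable under positive rescaling of the basis vectors.
\end{lemma}

\begin{proof}
Only nonemptiness needs proof.
Choose linear coordinates
\[ (\tau_1,\xi,\tau_2,\dots,\tau_d):G_\R\longrightarrow\R\times\R^{n-d}\times\R^{d-1}. \]
Take affinely independent $p_0,\dots,p_{n-d}\in\R^{n-d}$ whose convex hull has all the points $\xi(x)/\tau_1(x)$, $x\in X$, in its interior.
The vectors $(1,p_j,0)$ and the last $d-1$ coordinate vectors form a basis.
This basis lies in the closure of $C$ and gives every $x\in X$ strictly positive coordinates.
The latter condition is open, so a small perturbation into $C$ produces an element of $\Omega_X$.
\end{proof}

\begin{lemma}\label{Divisible}
Suppose that $\K$ is a field, or that $\K=\Z$ and each element of $G$ is divisible by infinitely many integers.
Then $\delta(G)=0$.
\end{lemma}

\begin{proof}
Let $X\subseteq G^+\setminus\{0\}$ be finite.
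It suffices to find a member of $\Omega_X$ that lies in $G$ and whose $\K$-span contains $X$.
When $\K$ is a field, this follows from the density of $G\cong\K^n$ in $G_\R$.

Let $\K=\Z$.
Let $\cB$ be the set of ordered real bases $(v_1,\dots,v_n)$ for which there are real numbers $\lambda_j>0$ such that the vectors $g_j:=\lambda_jv_j$ lie in $G$ and generate a subgroup containing $X$.
It is nonempty, since $X$ lies in a finitely generated subgroup of rank $n$.
It is stable under multiplying any $v_j$ by a nonzero real number.

Fix a member of $\cB$ and indices $i\neq j$.
If $q$ is a positive integer with $g_j\in qG$, and $a\in\Z$, then replacing $g_i,g_j$ by
\[ g_i+\frac aq\,g_j,\qquad\frac1q\,g_j \]
can only enlarge the subgroup generated.
So the operation $v_i\mapsto v_i+tv_j$ keeps this basis in $\cB$ when $t=a\lambda_j/(q\lambda_i)$.
By hypothesis, these values of $t$ are dense in $\R$.
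By continuity, the closure of $\cB$ in the space of bases is stable under this operation for every real $t$.
These operations and the rescalings generate $GL_n(\R)$, which acts transitively on bases.
Hence $\cB$ is dense, and so it meets $\Omega_X$.
The corresponding $(g_1,\dots,g_n)$ is the basis we want.
\end{proof}

\begin{lemma}\label{OneMore}
If $\K=\Z$, then $\delta(G)\leq1$.
\end{lemma}

\begin{proof}
A cyclic dimension group is simplicial, so assume that $G$ is not cyclic.
Let $X\subseteq G^+\setminus\{0\}$ be finite, and let $H\subseteq G$ be a finitely generated subgroup of rank $n$ containing $X$.
Choose coordinates so that $H=\Z^n\subseteq G\subseteq\Q^n$.

By Lemma \ref{RealBasis}, the matrices $S\in GL_n(\R)$ for which the columns of $S^{-1}$ form a member of $\Omega_X$ make up a nonempty open set, stable under positive scalars.
It therefore contains an integer matrix.
Write this matrix in Smith form as $UDV$, with $U,V\in GL_n(\Z)$ and $D$ diagonal.
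Let $J$ have ones on the superdiagonal and zeros elsewhere.
For a large integer $q$, the matrix
\[ S:=U(qD+J)V \]
belongs to the same open set.
Deleting the first column and last row of $qD+J$ leaves a triangular matrix of determinant $1$.
Hence $\Z^n/S\Z^n$ is cyclic, say of order $N$.

Let $v_1,\dots,v_n\in C$ be the columns of $S^{-1}$, and let $L=S^{-1}\Z^n$ be the group they generate.
Then $H\subseteq L$, and $L/H$ is cyclic of order $N$.
So $H$ has a basis $h_1,\dots,h_n$ such that $h_1/N,h_2,\dots,h_n$ is a basis of $L$.
Let $h_1^*$ be the first coordinate functional for the basis $h_1,\dots,h_n$, and define $a:\Q^n\to\Q$ by
\[ a(g):=h_1^*(g)+NM\,(Sg)_1. \]
Since $(Sx)_1>0$ for $x\in X$, the integer $M$ can be chosen so that
\[ a(H)\subseteq\Z,\qquad a(h_1)\equiv1\pmod N,\qquad a(x)\geq0\ \text{ for }x\in X. \]

By Theorem \ref{SimpleStructure}, the coset $h_1+NG$ has dense image in $\R^d$.
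Choose $y_0\in h_1+NG$ with all $\tau_i(y_0)$ strictly positive, and so small that
\[ y_j:=v_j-a(v_j)y_0\in C\qquad(j=1,\dots,n). \]
The linear map $T(g):=g-a(g)y_0$ sends $H$ into $G$.
Moreover,
\[ T(h_1)\equiv h_1-y_0\equiv0\pmod{NG}, \]
so $T(h_1/N)\in G$.
Thus $T(L)\subseteq G$, and $y_j=T(v_j)$ lies in $G^+$ for $j=1,\dots,n$, as does $y_0$.
For every $x\in H$,
\[ x=a(x)y_0+T(x)=a(x)y_0+\sum_{j=1}^n(Sx)_j\,y_j. \]
The coefficients are integers, depend linearly on $x$, and are nonnegative for $x\in X$.
This is therefore an exact factorization of any tuple from $X\cup\{0\}$.
The span of $y_0,\dots,y_n$ contains $H$, so $\df(y_0,\dots,y_n)=1$.
\end{proof}

From now on, $G$ is again an arbitrary dimension module.

\begin{defn}\label{Flexible}
A factorization $x=Aw$, with $w$ of length $k$, is \textbf{flexible} if for some $p\geq0$ there are a $k\times p$ matrix $E$ over $\K$ and a tuple $z\in(G^+\setminus\{0\})^p$ such that:
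\begin{enumerate}
\item[(\textbf{F1})] $AE=0$;
\item[(\textbf{F2})] $|E|z\leq w$; and
\item[(\textbf{F3})] if $c\in\Rel(w)$ and $cE=0$, then $c=0$.
\end{enumerate}
\end{defn}

If $w$ is independent, the factorization is flexible with $p=0$.
This will cover the situation in which there is no room to perturb.
For an integer $N\geq1$, call $u\in G^+$ \textbf{$N$-thin} if no nonzero $z\in G^+$ satisfies $Nz\leq u$.
By Lemma \ref{Lifting} (ii), an $N$-thin element remains $N$-thin in every quotient.

\begin{lemma}\label{Thin}
If $u$ is $N$-thin, then $\ideal u$ is ultrasimplicial.
\end{lemma}

\begin{proof}
If $N=1$ or $\K$ is a field, then $u=0$.
So let $\K=\Z$ and $N\geq2$.
We may assume $G=\ideal u$, and we use induction on $N$.

Suppose $N=2$.
Given a tuple $x$ in $G^+$, choose $M$ with $x_i\leq Mu$ for all $i$.
Take an exact factorization of a tuple listing $u$, the $x_i$ and the $Mu-x_i$, through a tuple $w$ with nonzero entries.
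As $0\leq s(x_i)\leq Ms(u)$, only those $w_j$ with $s(u)_j\geq1$ are used; discard the others.
Then $\sum_jw_j\leq u$.
If $0\leq z\leq w_i,w_j$ with $i\neq j$, then $2z\leq u$, and so $z=0$.
A nontrivial relation on $w$ would give $w_i\leq M'\sum_{j\neq i}w_j$ for some $i$ and some positive integer $M'$.
Riesz decomposition would then force $w_i=0$.
Hence $w$ is independent.

Now let $N\geq3$.
Put $D:=\{z\in G^+:(N-1)z\leq u\}$, and let $I$ be the ideal $\spn D$.
By Lemma \ref{Lifting} (ii), the image of $u$ in $G/I$ is $(N-1)$-thin, so $\delta(G/I)=0$ by induction.
Each $z\in D$ is $2$-thin, because $0\leq 2y\leq z$ implies $Ny\leq2(N-1)y\leq u$.
For $z_1,\dots,z_l\in D$, each successive quotient in the chain
\[ 0\subseteq\ideal{z_1}\subseteq\ideal{z_1}+\ideal{z_2}\subseteq\dots\subseteq\ideal{z_1}+\dots+\ideal{z_l} \]
is therefore generated, as an ideal, by a $2$-thin element.
By the case $N=2$ and Lemma \ref{Extension}, the last term has defect zero.
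Every finite subset of $I$ lies in such a term, so $\delta(I)=0$.
Lemma \ref{Extension} now gives $\delta(G)=0$.
\end{proof}

\begin{lemma}\label{SameIdeal}
If all nonzero entries of $x\in(G^+)^m$ generate the same ideal, then $x$ has a flexible factorization.
\end{lemma}

\begin{proof}
Zero entries can be given zero rows, so assume that $x$ is nonempty and has no zero entry.
If $x_1$ is $N$-thin for some $N$, then Lemma \ref{Thin} provides a factorization through an independent tuple.
Otherwise, since $x_1$ is bounded by a multiple of each $x_i$, (\textbf{DM2}) shows that for every $M\in\K_{\geq0}$,
\begin{equation}\label{Room}
\text{some nonzero $z_0\in G^+$ satisfies $Mz_0\leq x_i$ for all $i$.}
\end{equation}

Consider the cone
\[ P:=\{a\in\K^m_{\geq0}:ca=0\text{ for all }c\in\Rel(x)\}. \]
It is finitely generated over $\K_{\geq0}$, by Gordan's lemma if $\K=\Z$ and by Minkowski's theorem on polyhedral cones if $\K$ is a field.
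Let $A$ be an $m\times k$ matrix whose columns generate $P$.
Let $E$ be a $k\times p$ matrix whose columns form a basis of $\{f\in\K^k:Af=0\}$, and let $e\in\K^k_{\geq0}$ be the sum of the columns of $|E|$.
By \eqref{Room}, there is a nonzero $z_0\in G^+$ such that
\[ x':=x-(Ae)z_0\geq0. \]

Take an exact factorization $x'=By$.
Every $c\in\Rel(x)$ satisfies $cA=0$, hence $cx'=0$, and hence $cB=0$.
So the columns of $B$ lie in $P$, and $B=AQ$ for a matrix $Q$ over $\K_{\geq0}$.
Put
\[ w:=Qy+ez_0,\qquad z:=(z_0,\dots,z_0)\in G^p. \]
Then $x=Aw$, and (\textbf{F1}) and (\textbf{F2}) hold.

For (\textbf{F3}), suppose $cw=0$ and $cE=0$.
Since $c$ annihilates the kernel of $A$, it lies in the row space of $A$ over the fraction field of $\K$.
That is, $\lambda c=c'A$ for some nonzero $\lambda\in\K$ and some $c'\in\K^{1\times m}$.
Now $c'x=\lambda cw=0$, so $c'\in\Rel(x)$.
Therefore $c'A=0$, and $c=0$.
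\end{proof}

\begin{lemma}\label{AllFlexible}
Every tuple of positive elements in a dimension module has a flexible factorization.
\end{lemma}

\begin{proof}
For $x\in(G^+)^m$, let $\cN(x)$ be the collection of nonempty sets $S\subseteq\{1,\dots,m\}$ such that $\bigcap_{i\in S}\ideal{x_i}\neq0$.
We use induction on the size of $\cN(x)$, for all dimension modules at once.
If $\cN(x)$ is empty, then $x=0$ and we take $w$ to be empty.

Otherwise, choose a maximal $S\in\cN(x)$ and put $I:=\bigcap_{i\in S}\ideal{x_i}$.
For every nonempty $S'$, distributivity gives
\[ \bigcap_{i\in S'}(\ideal{x_i}+I)=\Big(\bigcap_{i\in S'}\ideal{x_i}\Big)+I. \]
So the image $\bar x$ in $G/I$ satisfies $\cN(\bar x)\subseteq\cN(x)\setminus\{S\}$.
By induction, there is a flexible factorization $\bar x=Av$, witnessed by a matrix $E$ and a tuple $\zeta$.
Let $w$ and $r=x-Aw$ be given by Lemma \ref{Lifting} (i).
By Lemma \ref{Lifting} (ii), $\zeta$ has a positive lift $z$ with $|E|z\leq w$.
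The entries of $z$ are nonzero, since those of $\zeta$ are.

For $i\notin S$, we have $0\leq r_i\leq x_i$, so that $r_i\in I\cap\ideal{x_i}$; this intersection is zero by the maximality of $S$.
For $i\in S$, the elements $r_i$ all generate the same ideal.
Lemma \ref{SameIdeal}, applied in $I$, therefore gives a flexible factorization $r=Bw'$ with $w'$ in $I^+$, witnessed by some $E'$ and $z'$.

We claim that $x=Aw+Bw'$ is flexible, with witnesses
\[ \begin{pmatrix}E&0\\0&E'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}z\\z'\end{pmatrix}. \]
Conditions (\textbf{F1}) and (\textbf{F2}) hold by construction.
Suppose that $cw+c'w'=0$, $cE=0$ and $c'E'=0$.
Reducing modulo $I$ gives $cv=0$, and so $c=0$.
Then $c'w'=0$, and so $c'=0$.
This proves (\textbf{F3}).
\end{proof}

We can now compute the defect.
For a dimension module $I$ of finite rank, let $b(I)$ be the number of successive quotients in a maximal chain of ideals of $I$ that are not ultrasimplicial.

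\begin{thm}\label{Formula}
If $I$ is a dimension module of finite rank, then $\delta(I)=b(I)$; in particular, $b(I)$ does not depend on the chain.
For an arbitrary dimension module $G$,
\[ \delta(G)=\sup\{b(I):I\text{ is a finite rank ideal of }G\}. \]
\end{thm}

\begin{proof}
By Lemma \ref{Extension}, $\delta(I)$ is the sum of the defects of the composition factors.
Each of these defects is $0$ or $1$, by Lemmas \ref{Divisible} and \ref{OneMore}.
This proves the first statement.
Lemma \ref{Extension} also shows that $\delta(G)$ is at least the stated supremum.

For the reverse inequality, let $G_0$ be the union of the finite rank ideals of $G$.
These ideals are closed under finite sums, so $G_0$ is an ideal.
Let $x$ be a tuple in $G^+$.
By Lemma \ref{AllFlexible}, its image in $G/G_0$ has a flexible factorization $\bar x=Av$, with witnesses $E$ and $\zeta$.
By Lemma \ref{Lifting}, there are positive lifts $w$ of $v$ and $z$ of $\zeta$ such that $r:=x-Aw$ is a tuple in $G_0^+$ and $|E|z\leq w$.
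The entries of $r$ lie in a single finite rank ideal $I$.
Take an exact factorization $r=Bw'$ in $I$ with $\df(w')\leq b(I)$.

No entry $z_l$ of $z$ lies in $G_0$, so $\ideal{z_l}=\spn\,[0,z_l]$ has infinite rank.
We can therefore choose $y_l\in[0,z_l]$, one after another, so that no nontrivial linear combination of the $y_l$ lies in $\spn(w,w')$.
Put
\[ \tilde w:=w+Ey. \]
Then $\tilde w\geq w-|E|z\geq0$, and (\textbf{F1}) gives the factorization
\begin{equation}\label{Final}
x=A\tilde w+Bw'.
\end{equation}
We claim that
\begin{equation}\label{Indep}
c\tilde w\in\spn(w')\quad\Longrightarrow\quad c=0.
\end{equation}
Indeed, the hypothesis gives $(cE)y\in\spn(w,w')$, so that $cE=0$.
Then $cw=c\tilde w\in G_0$, so $cv=0$, and (\textbf{F3}) yields $c=0$.

By \eqref{Indep}, $\df(\tilde w,w')=\df(w')\leq b(I)$.
It remains to see that \eqref{Final} is exact.
If $cx=0$, then $(cA)\tilde w\in\spn(w')$, and so $cA=0$ by \eqref{Indep}.
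Hence $cr=0$, and so $cB=0$.
\end{proof}

The bounds will be shown to be sharp using the following variant of Elliott's example \cite{Elliott}.
It is covered by Maloney's necessary condition \cite{Maloney}, but the direct argument is short.

\begin{lemma}\label{Example}
For $n\geq2$, let $\Gamma_n:=\Q\oplus\Z^{n-1}$, where a nonzero element is positive when its first coordinate is strictly positive.
This is a simple dimension group that is not ultrasimplicial.
\end{lemma}

\begin{proof}
Interpolation follows from the density of the order on $\Q$, and the other axioms and simplicity are clear.
Let $e_1,\dots,e_{n-1}$ be the standard basis of $\Z^{n-1}$.
Suppose that $(1,0)$ and all the $(1,\pm e_i)$ are nonnegative integer combinations of an independent positive tuple $w$, necessarily of length $n$.
The group generated by $w$ contains $0\oplus\Z^{n-1}$, so it equals $q\Z\oplus\Z^{n-1}$ for some rational $q>0$.
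The elements $(1,\pm e_i)$ span a group of rank $n$, so each $w_j$ occurs in at least one of them.
As $2(1,0)=(1,e_i)+(1,-e_i)$ for every $i$, all coefficients of $(1,0)$ are strictly positive.
Hence $(q,0)=\sum_jm_jw_j$ with integers $m_j\geq1$.
Each $w_j$ has first coordinate at least $q$, so $q\geq nq$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
(i) Over a field, Lemma \ref{Divisible} gives $b(I)=0$ for every finite rank ideal $I$.
The result follows from Theorem \ref{Formula} and Lemma \ref{Limits} (i).

(ii) The equivalence follows from Theorem \ref{Formula} and Lemma \ref{Limits} (i).
The divisibility hypothesis passes to quotients.
It also passes to ideals, because the quotient by an ideal is torsion-free.
So under this hypothesis, Lemma \ref{Divisible} applies to every composition factor of a finite rank ideal.

(iii) The least $k$ is $n+\delta(G)=n+b$, by Lemma \ref{Limits} (ii) and Theorem \ref{Formula}.
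A dimension group of rank one is ultrasimplicial, since each of its nonzero finitely generated subgroups is cyclic with a positive generator.
So every factor counted by $b$ has rank at least two, and $b\leq\lfloor n/2\rfloor$.
If $G$ is simple, then $b\leq1$.
By Lemma \ref{Example}, the second bound is attained by $\Gamma_n$.
The first is attained by the ordered direct sum of $\lfloor n/2\rfloor$ copies of $\Gamma_2$, with an additional summand $\Z$ when $n$ is odd.
\end{proof}

\begin{remark*}
Ideals and quotients of lattice-ordered abelian groups are lattice-ordered, and the simple ones are totally ordered.
So Theorem \ref{MainResult} (ii), together with Elliott's theorem on totally ordered groups \cite{Elliott}, gives another proof of Marra's theorem \cite{Marra}.
\end{remark*}

\section{Consequences}

The first consequence is the optimal replacement for the unimodularity conjecture in its original setting.

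\begin{cor}
Every dimension group whose underlying group is $\Z^n$ is the limit of a sequence with all stages $(\Z^k,\Z^k_{\geq0})$, where $k=\lfloor4n/3\rfloor$.
For no $n$ can this value of $k$ be lowered.
\end{cor}

\begin{proof}
The composition factors are finitely generated.
For a factor of rank two, the density statement in Theorem \ref{SimpleStructure} forces $d=1$ and forces $\tau_1$ to be injective on the group.
Such a factor is totally ordered, and hence ultrasimplicial \cite{Elliott}.
So every factor counted by $b$ has rank at least three, and $b\leq\lfloor n/3\rfloor$.
Riedel \cite{Riedel:counter} constructed a simple dimension group with underlying group $\Z^3$ that is not ultrasimplicial.
A direct sum of $\lfloor n/3\rfloor$ copies of it and at most two copies of $\Z$ has $b=\lfloor n/3\rfloor$.
Now apply Theorem \ref{Formula} and Lemma \ref{Limits} (ii).
\end{proof}

Next, the tensor factor $\Q$ used in \cite{Tikuisis} can be replaced by any of its noncyclic subgroups, such as $\Z[1/2]$, and the rank need not be finite.

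\begin{cor}
Let $G$ be a dimension group and let $U$ be a noncyclic subgroup of $\Q$.
Then the ordered tensor product $G\otimes_\Z U$ is ultrasimplicial.
If $G$ has finite rank $n$, then $G\otimes_\Z U$ is the limit of a sequence with all stages $(\Z^n,\Z^n_{\geq0})$.
\end{cor}

\begin{proof}
The tensor product is the limit of a sequence of copies of $G$, with connecting maps given by multiplication by integers greater than one.
It is therefore a dimension group in which each element is divisible by infinitely many integers.
Apply Theorem \ref{MainResult} (ii) and Lemma \ref{Limits} (ii).
\end{proof}

\begin{cor}\label{SimpleCor}
A dimension group with no nonzero ideal of finite rank is ultrasimplicial.
In particular, this holds for every simple dimension group of infinite rank.
Every countable simple dimension group is co-rank one ultrasimplicial.
\end{cor}

\begin{proof}
Theorem \ref{Formula} gives the first two statements, and shows that $\delta(G)\leq1$ for every simple $G$.
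In the sequence provided by Lemma \ref{Limits} (i), the kernel of a composite of connecting maps is contained in the kernel of a canonical map, and so has rank at most one.
\end{proof}

Finally, the topological rank of a Cantor minimal system is the least $k$ for which it has a Bratteli--Vershik model with at most $k$ vertices on each level.

\begin{cor}
Suppose that the dimension group $G$ of a Cantor minimal system has finite rank $n$.
The least topological rank in the strong orbit equivalence class of the system is $n$ if $G$ is ultrasimplicial, and $n+1$ otherwise.
\end{cor}

\begin{proof}
The group $G$ is simple and noncyclic, and together with its order unit $u$ it is a complete invariant for strong orbit equivalence \cite[Theorem 2.1]{GPS}.
A model with at most $k$ vertices per level presents $G$ as a limit of simplicial groups of rank at most $k$ \cite{HPS}.
By Lemma \ref{Limits} (i), this forces $k\geq n+\delta(G)$.

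Conversely, present $G$ by a sequence with stages $\Z^{n+\delta(G)}$, in which $u$ has a positive representative at the first stage.
At each stage, keep only the basis vectors that lie in the support of the image of this representative and have nonzero image in $G$.
This amounts to passing to a compatible family of ideals with limit $\ideal u=G$, and then dividing by a compatible family of ideals with limit $0$.
The result is a Bratteli diagram for $(G,u)$ with at most $n+\delta(G)$ vertices per level.
It is simple because $G$ is, so a telescoping of it has a proper ordering, whose Vershik map is a Cantor minimal system with invariant $(G,u)$ \cite{HPS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaillotWehrung}
J.-F. Caillot and F. Wehrung, \emph{Finitely presented, coherent, and ultrasimplicial ordered abelian groups}, Semigroup Forum \textbf{61} (2000), 116--137; arXiv:math/0501432.

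\bibitem{EHS}
E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{EffrosShen}
E. G. Effros and C.-L. Shen, \emph{Dimension groups and finite difference equations}, J. Operator Theory \textbf{2} (1979), 215--231.

\bibitem{Elliott}
G. A. Elliott, \emph{On totally ordered groups, and $K_0$}, Ring Theory (Waterloo, 1978), Lecture Notes in Math. 734, Springer, 1979, 1--49.

\bibitem{GPS}
T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem{Goodearl}
K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{Handelman:Ultra}
D. Handelman, \emph{Ultrasimplicial dimension groups}, Arch. Math. (Basel) \textbf{40} (1983), 109--115.

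\bibitem{Handelman:Real}
D. Handelman, \emph{Real dimension groups}, Canad. Math. Bull. \textbf{56} (2013), 551--563. Numbering follows arXiv:1102.2964.

\bibitem{Handelman:Realizing}
D. Handelman, \emph{Realizing dimension groups, good measures, and Toeplitz factors}, Illinois J. Math. \textbf{57} (2013), 1057--1109. Numbering follows the preprint \emph{Equal column sum and equal row sum dimension group realizations}, arXiv:1301.2799.

\bibitem{HPS}
R. H. Herman, I. F. Putnam and C. F. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{Maloney}
G. R. Maloney, \emph{The ultrasimplicial property for simple dimension groups with unique state, the image of which has rank one}, arXiv:1406.4353.

\bibitem{MaloneyTikuisis}
G. R. Maloney and A. Tikuisis, \emph{A classification of finite rank dimension groups by their representations in ordered real vector spaces}, J. Funct. Anal. \textbf{260} (2011), 3404--3428.

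\bibitem{Marra}
V. Marra, \emph{Every abelian $\ell$-group is ultrasimplicial}, J. Algebra \textbf{225} (2000), 872--884.

\bibitem{Riedel:unique}
N. Riedel, \emph{Classification of dimension groups and iterating systems}, Math. Scand. \textbf{48} (1981), 226--234.

\bibitem{Riedel:counter}
N. Riedel, \emph{A counterexample to the unimodular conjecture on finitely generated dimension groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 11--15.

\bibitem{Tikuisis}
A. Tikuisis, \emph{Finite dimensional ordered vector spaces with Riesz interpolation and Effros-Shen's unimodularity conjecture}, arXiv:1110.6851.

\end{thebibliography}

\end{document}
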